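# Completeness of Łukasiewicz dynamic logic over the real unit interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teheux axiomatized propositional dynamic logic (PDL) over each finite Łukasiewicz chain. We extend his theorem to the whole interval [0,1], with either crisp or graded transitions. When tests are two-valued, ordinary loop induction and one final application of the Archimedean rule are complete. For arbitrary tests we give a strongly complete infinitary calculus. Lower bounds show that the infinitary step cannot be removed from the first theorem, and neither can the restriction on tests.

## 1. Known results and what is new

Teheux [Te, Theorem 5.13] proved completeness of PDL over Lₙ = {0, 1/n, …, 1} with crisp transitions. Sedlár treated graded transitions, first for test-free PDL over finite commutative integral FL-algebras with constants [S1]. He then proved completeness and EXPTIME-completeness over finite Łukasiewicz chains [S2]. Later completeness results cover concurrency [Li] and iteration-free coalgebraic logics [HP]. All of these have finitely many truth values.

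Over [0,1], Hansoul and Teheux [HT] axiomatized basic modal logic on crisp frames, without iteration, using an infinitary Archimedean rule. Vidal proved that global modal consequence is not recursively enumerable [V2]. She also proved that, on transitive frames, local consequence is undecidable, and so is validity once the connective Δ is added [V1]. I know of no previous completeness theorem for [0,1]-valued Łukasiewicz PDL.

This paper proves three theorems.

- **Theorem A** gives completeness by loop induction for every n ≤ ∞. The finite case recovers Teheux's theorem and its graded analogue. The case n = ∞ is new, as are the accompanying finite model property and approximation algorithm.
- **Theorem B** gives strong completeness over [0,1] with unrestricted tests. It covers Teheux's own language and semantics at n = ∞.
- **Theorem C** gives exact complexities and shows that Theorem A is sharp.

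The finite-valued proofs need a finite set of types, each with a two-valued characteristic formula. Over [0,1] neither is available. We instead round truth values to a grid with a variable offset and average over the offset. This turns invariants of a finite model into *exactly provable* loop invariants.

The outline follows Kozen and Parikh [KP]. The averaging is the familiar interpolation on the Freudenthal triangulation, as in the Lovász extension.

## 2. Definitions and results

Fix n ∈ {1, 2, …, ∞} and put L = Lₙ, where L_∞ = [0,1]. We use

x→y = min(1, 1−x+y), ¬x = 1−x, x⊕y = min(1, x+y), x⊙y = max(0, x+y−1), x⊖y = max(0, x−y),

together with ∧ = min, ∨ = max and x↔y = 1−|x−y|. All are definable from → and 0. Powers xᵏ refer to ⊙. Put Δ1 = 1 and Δx = 0 for x < 1. Empty infima are 1 and empty suprema are 0.

For an affine form ℓ with integer coefficients, ℓ♯ = max(0, min(1, ℓ)) is effectively definable from → and 0 [CDM, §3.1]. For a rational r = j/M ∈ [0,1], put λ_r(x) = (Mx−j+1)♯. Then λ_r(x) = 1 iff x ≥ r. Also, x⊕xᵏ = 1 iff x ≥ k/(k+1).

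### Semantics

The *full language* has countably many variables p and atomic programs a, and a constant for each rational c ∈ L:

φ ::= p | c | φ→φ | Δφ | [α]φ,  α ::= a | φ? | α;α | α∪α | α\*.

Write ⟨α⟩φ for ¬[α]¬φ. Let |φ| be the length of φ in this syntax, with constants in binary.

A *model* consists of a nonempty set U of states, maps R_a: U²→L, and values V(u,p) ∈ L. It is *crisp* if every R_a is two-valued. Connectives are evaluated statewise.

Union of relations is maximum, and composition is sup-⊙ composition. Star is the supremum of all powers, including the identity. The relation R_{ψ?} has value V(u,ψ) at (u,u) and is 0 off the diagonal. Finally V(·,[α]φ) = B_αV(·,φ), where

$$(B_\alpha g)(u)=\inf_v\,\bigl(R_\alpha(u,v)\to g(v)\bigr).$$

Each B_α preserves infima, commutes with c→(·), and is 1-Lipschitz in the sup norm. Residuation gives

$$B_{\alpha;\beta}=B_\alpha B_\beta,\quad B_{\alpha\cup\beta}g=B_\alpha g\wedge B_\beta g,\quad B_{\psi?}g=V(\cdot,\psi)\to g,\quad B_{\alpha^*}g=\inf_{k\ge0}B_\alpha^k g.\tag{1}$$

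A formula is *true* at a state if its value there is 1. Let ‖φ‖ be the infimum of the values of φ over all states of all models under consideration. Call φ *valid* if ‖φ‖ = 1.

*Teheux's language* has crisp models, only the constant 0, and tests of the form (Δψ)?. In it, Δψ is definable as ⟨(Δψ)?⟩1. For finite n, Δψ is equivalent to ψⁿ.

### Two finitary calculi

Both calculi have Δ-free languages.

| Calculus | Models | Constants | Tests if n < ∞ | Tests if n = ∞ |
|---|---|---|---|---|
| Cₙ | crisp | only 0 | ψⁿ? for any ψ | Boolean formulas |
| Gₙ | all | all | arbitrary | Boolean formulas |

For n = ∞, some variables may be declared *Boolean*, and models must give them values in {0,1}. *Boolean formulas* are generated from these variables and 0 by →, and in C_∞ also by boxes. They are always two-valued.

A *valuation* is a map from formulas to L that respects the propositional connectives and constants, treating variables and box formulas as atoms. A *tautology* is a formula with value 1 under every valuation. The tautologies form a decidable set.

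The common axioms are:

- all tautologies, and ψ∨¬ψ for Boolean ψ;
- [a]1 and ([a]φ∧[a]ψ) → [a]\(φ∧ψ);
- the *program axioms*

$$[\alpha;\beta]\varphi\leftrightarrow[\alpha][\beta]\varphi,\qquad [\alpha\cup\beta]\varphi\leftrightarrow([\alpha]\varphi\wedge[\beta]\varphi),$$
$$[\psi?]\varphi\leftrightarrow(\psi\to\varphi),\qquad [\alpha^*]\varphi\leftrightarrow(\varphi\wedge[\alpha][\alpha^*]\varphi).$$

The rules are modus ponens and

$$\frac{\varphi\to\psi}{[\alpha]\varphi\to[\alpha]\psi}\ (\mathrm{Mon}),\qquad \frac{\varphi\to[\alpha]\varphi}{\varphi\to[\alpha^*]\varphi}\ (\mathrm{LI}).$$

The calculus Cₙ adds Teheux's axioms

$$[\alpha](\varphi\oplus\varphi)\leftrightarrow([\alpha]\varphi\oplus[\alpha]\varphi),\qquad [\alpha](\varphi\odot\varphi)\leftrightarrow([\alpha]\varphi\odot[\alpha]\varphi).\tag{C}$$

The calculus Gₙ instead adds Fitting's axiom (see [BEGR])

$$[a](c\to\varphi)\leftrightarrow(c\to[a]\varphi).\tag{G}$$

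**Theorem A.** *The calculi Cₙ and Gₙ are sound, and each has the following properties.*

*(a) If n < ∞, every valid formula is provable.*

*(b) If n = ∞, then ⊢ λ_r(φ) for every rational r with 0 ≤ r < ‖φ‖. Moreover,*

$$\varphi\text{ is valid}\iff\ \vdash\varphi\oplus\varphi^k\text{ for all }k\ge1.$$

*Thus adding the Archimedean rule {φ⊕φᵏ : k ≥ 1} / φ gives a sound and complete calculus, and one final application of that rule suffices.*

*(c) Let n = ∞ and let N be a power of 2. There is a model with at most $(N+1)^{|\varphi|}$ states, with variables and atomic relations valued in L_N, in which φ takes a value at most ‖φ‖ + 3|φ|/N. For m ≥ 1, the number ‖φ‖ can be computed to within $2^{-m}$ in time $2^{O(|\varphi|(m+\log|\varphi|))}$.*

For finite n, the axioms and rules of Cₙ are derivable in Teheux's PDLₙ [Te, Remark 4.2 and Lemma 4.5]. So (a) implies his theorem. By (c), a test-free formula with no constant other than 0 is valid over [0,1] iff it is valid over every finite Lₙ.

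**Theorem B.** *Let n ≤ ∞, and require any chosen set of atomic programs to be crisp. For the infinitary calculus ⊢_ω of Section 4, and any set Γ∪{φ} of formulas of the full language, Γ ⊢_ω φ iff φ is true at every state at which all of Γ is true. This also holds if constants other than 0 are omitted, or tests are restricted to (Δψ)?, or both.*

**Theorem C.** *Let n = ∞.*

*(a) Validity is Π⁰₁-complete for the languages of C_∞ and G_∞. Hardness holds without tests, with one atomic program and only the constant 0. Hence neither logic has a recursively enumerable axiomatization with finitary rules.*

*(b) Validity in Teheux's language is Π¹₁-complete.*

*(c) Consider Teheux's language, or the Δ-free language with arbitrary tests over crisp models or over all models. No recursively enumerable set of valid formulas contains φ⊕φ for every valid φ.*

## 3. Proof of Theorem A

Soundness follows from (1) and the stated properties of B_α. For (C), all program relations in Cₙ are two-valued, and the maps x⊕x and x⊙x preserve infima.

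**Lemma 1.** *Let T be a finite set of theorems. If every valuation satisfying T satisfies χ, then ⊢ χ.*

*Proof.* Let τ be the ⊙-product of T. Every τᵏ is a theorem, so it suffices to find k such that τᵏ→χ is a tautology. If n is finite, take k = n.

If n = ∞, then 1−τ and 1−χ are continuous piecewise affine functions of finitely many atoms. The second vanishes wherever the first does. Triangulate the cube so that both are affine on each simplex, and choose k with 1−χ ≤ k(1−τ) at all vertices. This inequality then holds everywhere, so τᵏ ≤ χ. ∎

Fix φ and let Σ be its Fischer–Ladner closure. This is the least set that contains φ, is closed under subformulas (including tested formulas), and contains

- [α][β]σ whenever it contains [α;β]σ;
- [α]σ and [β]σ whenever it contains [α∪β]σ;
- [α][α\*]σ whenever it contains [α\*]σ.

It has at most |φ| elements [HKT, §6.1].

If n < ∞, put N = n and η = 0. If n = ∞, let N be a power of 2 and put η = 1/N. A *type* is a map t: Σ→L_N. Write π_σ(t) = t(σ).

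### 3.1 Models made of types

Call a type t *locally correct* if the following hold for formulas in Σ.

1. |t(c)−c| ≤ η and |t(σ→σ′) − (t(σ)→t(σ′))| ≤ 3η.
2. On Boolean formulas, t is two-valued and the errors in condition 1 are zero.
3. The four program equations hold exactly:

$$t([\alpha;\beta]\sigma)=t([\alpha][\beta]\sigma),\qquad t([\alpha\cup\beta]\sigma)=t([\alpha]\sigma)\wedge t([\beta]\sigma),$$
$$t([\psi?]\sigma)=t(\psi)\to t(\sigma),\qquad t([\alpha^*]\sigma)=t(\sigma)\wedge t([\alpha][\alpha^*]\sigma).$$

Let X be a nonempty set of locally correct types. In the case of Gₙ, put

$$R_a(t,s)=\min_{[a]\sigma\in\Sigma}\bigl(t([a]\sigma)\to s(\sigma)\bigr)\qquad(t,s\in X).$$

In the case of Cₙ, take Δ of this value. Extend R to programs whose tests lie in Σ, using t(ψ) as the value of the test ψ at t. The resulting operators $B^X_\alpha$ satisfy (1), with π_ψ in place of V(·,ψ).

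**Lemma 2.** *If [α]σ ∈ Σ, then $\pi_{[\alpha]\sigma}\le B^X_\alpha\pi_\sigma$ on X.*

*Proof.* Use induction on α. The atomic case is residuation. Tests, unions and compositions follow from the program equations and monotonicity.

For a star, let $f=\pi_{[\alpha^*]\sigma}$. The program equation and the induction hypothesis give f ≤ π_σ and $f\le B^X_\alpha f$. Hence $f\le (B^X_\alpha)^k\pi_\sigma$ for all k. ∎

Call X *coherent* if equality always holds in Lemma 2. Make X a model using the relations R_a, with V(t,p) = t(p) for p ∈ Σ and V(t,p) = 0 otherwise.

**Lemma 3.** *If X is coherent, then |V(t,σ)−t(σ)| ≤ 3|σ|η for all t ∈ X and σ ∈ Σ. The error is zero for Boolean σ.*

*Proof.* Use induction on |σ|. Variables, constants and implications follow from local correctness, since → is 1-Lipschitz in each argument.

Consider [α]σ. The tests of α are shorter members of Σ. They have error zero, because either η = 0 or they are Boolean. So the model's operator for α is $B^X_\alpha$. By coherence and the Lipschitz property, the error for [α]σ is at most the largest error for σ. ∎

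It remains to construct a coherent set from the calculus.

### 3.2 Rounding and interpolation

For θ ∈ [0,1), put r_θ(x) = ⌊Nx+θ⌋/N. All integrals below are over θ ∈ [0,1).

The map r_θ sends [0,1] to L_N, fixes L_N, and moves points of L by at most η. It commutes with ∧ and ∨, and with c→(·) and c⊙(·) for c ∈ L_N. Also,

$$\int r_\theta(x)\,d\theta=x.\tag{2}$$

For c ∈ L_N, define the *ramp* ρ_c(x) = (Nx−Nc+1)♯. Since r_θ(x) ≥ c iff Nx+θ ≥ Nc, we have

$$\rho_c(r_\theta x)=\mathbf 1[r_\theta x\ge c]=\lfloor\rho_c(x)+\theta\rfloor.\tag{3}$$

The integral of (3) is ρ_c(x).

We have ρ₀ = 1. For c > 0, the ramp ρ_c agrees on L with a composition of the maps x⊕x and x⊙x. To see this, note that these maps send ℓ♯ to (2ℓ)♯ and (2ℓ−1)♯. Starting from x, they therefore generate all nonconstant ramps of all dyadic grids. For finite n, choose a dyadic ramp that rises inside [c−1/n, c].

We use these compositions as the formulas ρ_c. Then (C) gives, in Cₙ,

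$$\vdash[\alpha]\rho_c(\sigma)\leftrightarrow\rho_c([\alpha]\sigma)\qquad(c>0).\tag{4}$$

For a valuation e, let e_θ be the type σ ↦ r_θ(e(σ)). Given a type t, put

$$A=\max_{\sigma\in\Sigma}\bigl(t(\sigma)\ominus e(\sigma)\bigr),\qquad A'=\max_{\sigma\in\Sigma}\bigl(e(\sigma)\ominus t(\sigma)\bigr).$$

Then {θ : e_θ = t} is the half-open interval [NA, 1−NA′), which may be empty. Its length is e(h_t), where h_t is the formula

$$h_t=\neg\Bigl(\bigvee_{\sigma\in\Sigma}(Nt(\sigma)-N\sigma)^\sharp\ \oplus\ \bigvee_{\sigma\in\Sigma}(N\sigma-Nt(\sigma))^\sharp\Bigr).$$

In particular, the numbers e(h_t) sum to 1, and e(h_t) > 0 iff e_θ = t for some θ. In Gₙ, the quantity e(h_t)/N = (1/N)⊖(A⊕A′) is also the value of a formula, which we call h′_t.

Define

$$W=\{t:\ \nvdash\neg h_t\}.$$

Call a valuation *good* if it satisfies the following finitely many theorems:

- ¬h_t for t ∉ W;
- the program axioms whose left side is in Σ;
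- ψ∨¬ψ for Boolean ψ ∈ Σ.

By Lemma 1, every formula satisfied by all good valuations is provable. Consequently,

$$W=\{e_\theta:\ e\text{ good},\ 0\le\theta<1\}.\tag{5}$$

Indeed, if t = e_θ with e good, then e(h_t) > 0, so t ∈ W. If t has no such representation, then all good valuations satisfy ¬h_t, so t ∉ W.

By soundness, each state of each model gives a good valuation. Hence W is nonempty.

If e is good and ψ ∈ Σ is a tested formula, then e(ψ) ∈ L_N, so

$$e_\theta(\psi)=e(\psi)\quad\text{for all }\theta.\tag{6}$$

The same holds for every Boolean ψ ∈ Σ. By (5), (6) and the listed properties of r_θ, all types in W are locally correct. From now on, write B_α for $B^W_\alpha$.

Call g: W→L_N *admissible* if we are working in Gₙ, or if we are working in Cₙ and g is two-valued. The operators B_α preserve admissibility.

For admissible g, define a formula ĝ as follows. In Cₙ, it is the ⊕-sum of the h_t with g(t) = 1. In Gₙ, it is the ⊕-sum of Ng(t) copies of h′_t for each t ∈ W. These sums never exceed 1, so

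$$e(\widehat g)=\sum_{t\in W}g(t)\,e(h_t)=\int g(e_\theta)\,d\theta\qquad(e\text{ good}).\tag{7}$$

**Lemma 4.** *Let f ≤ g be admissible. Then $\vdash\widehat f\to\widehat g$. If also $\vdash\widehat g\to\widehat f$, then f = g.*

*Proof.* The first claim follows from (7) and Lemma 1. For the second, suppose f(t) < g(t) for some t ∈ W. By (7), every good valuation that satisfies $\widehat g\to\widehat f$ has e(h_t) = 0. Lemma 1 gives ⊢ ¬h_t, contradicting t ∈ W. ∎

### 3.3 The main lemma

**Lemma 5.** *For every program α with tests in Σ and every admissible g,*

$$\vdash\widehat{B_\alpha g}\to[\alpha]\widehat g.$$

*Proof.* Use induction on α.

**Atomic programs.** Let G = B_a g. Let σ₁, …, σ_m list the formulas σ with [a]σ ∈ Σ. Define a propositional term F by

$$F(x_1,\dots,x_m)=\bigvee_{t\in W}\Bigl(G(t)\odot\bigwedge_i\bigl(t([a]\sigma_i)\to x_i\bigr)\Bigr)\quad\text{in }G_n,$$

$$F(x_1,\dots,x_m)=\bigvee_{t\in W,\ G(t)=1}\ \bigwedge_i\rho_{t([a]\sigma_i)}(x_i)\quad\text{in }C_n.$$

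It has three properties.

*(i) $F(\vec x)=\int F(r_\theta\vec x)\,d\theta$ for $\vec x\in L^m$.*

In Gₙ, the term F commutes with r_θ, so (2) applies. In Cₙ, equation (3) gives $F(r_\theta\vec x)=\lfloor F(\vec x)+\theta\rfloor$, whose integral is $F(\vec x)$.

*(ii) For s ∈ W, we have $G(s)\le F(s([a]\vec\sigma))$ and $F(s(\vec\sigma))\le g(s)$.*

For the first inequality, use the disjunct t = s; in Cₙ there is nothing to prove if G(s) = 0. For the second, in both calculi

$$F(s(\vec\sigma))=\max_{t\in W}\ G(t)\odot R_a(t,s),$$

and G(t) ≤ R_a(t,s)→g(s).

*(iii) $\vdash F([a]\vec\sigma)\to[a]F(\vec\sigma)$.*

The terms with this property include the variables, 0 and 1. They are closed under ∨ by (Mon), and under ∧ by the meet axiom. In Cₙ they are closed under ramps, by (4). In Gₙ they are closed under c→(·), by (G).

In Gₙ they are also closed under c⊙(·). Apply (Mon) and (G) to the tautology χ→(c→(c⊙χ)). This gives $\vdash[a]\chi\to(c\to[a](c\odot\chi))$, and hence $\vdash(c\odot[a]\chi)\to[a](c\odot\chi)$. This proves (iii).

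Now let e be good. Apply (ii) with s = e_θ and integrate, using (i) and (7). We get

$$e(\widehat G)\le e\bigl(F([a]\vec\sigma)\bigr),\qquad e\bigl(F(\vec\sigma)\bigr)\le e(\widehat g).$$

By Lemma 1, the two corresponding implications are provable. Combining them with (iii) and (Mon) gives $\vdash\widehat G\to[a]\widehat g$.

**Tests.** For good e, equations (6) and (7) and the concavity of x ↦ c→x give

$$e(\widehat{B_{\psi?}g})=\int\bigl(e(\psi)\to g(e_\theta)\bigr)\,d\theta\le e(\psi)\to e(\widehat g).$$

Apply Lemma 1 and the test axiom.

**Unions.** By Lemma 4, $\widehat{B_{\alpha\cup\beta}g}$ provably implies both $\widehat{B_\alpha g}$ and $\widehat{B_\beta g}$. Apply the induction hypothesis and the union axiom.

**Compositions.** The induction hypothesis and (Mon) give

$$\vdash\widehat{B_\alpha B_\beta g}\to[\alpha]\widehat{B_\beta g},\qquad\vdash[\alpha]\widehat{B_\beta g}\to[\alpha][\beta]\widehat g.$$

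Apply the composition axiom.

**Stars.** Let $G=B_{\alpha^*}g$. By (1), G ≤ g and G ≤ B_αG. Lemma 4 and the induction hypothesis give $\vdash\widehat G\to[\alpha]\widehat G$. Rule (LI) gives $\vdash\widehat G\to[\alpha^*]\widehat G$. Since $\vdash\widehat G\to\widehat g$, rule (Mon) finishes the proof. ∎

**Lemma 6.** *W is coherent.*

*Proof.* Let [α]σ ∈ Σ.

In Gₙ, equations (2) and (7) show that $\widehat{\pi_\chi}$ is provably equivalent to χ for each χ ∈ Σ. So Lemma 5 gives

$$\vdash\widehat{B_\alpha\pi_\sigma}\to\widehat{\pi_{[\alpha]\sigma}}.$$

Lemmas 2 and 4 now give $B_\alpha\pi_\sigma=\pi_{[\alpha]\sigma}$.

In Cₙ, fix c ∈ L_N with c > 0. Put $g=\mathbf 1[\pi_\sigma\ge c]$ and $f=\mathbf 1[\pi_{[\alpha]\sigma}\ge c]$. Since R_α is two-valued, $B_\alpha g=\mathbf 1[B_\alpha\pi_\sigma\ge c]$. Hence f ≤ B_αg by Lemma 2.

By (3) and (7), $\widehat g$ and $\widehat f$ are provably equivalent to ρ_c(σ) and ρ_c([α]σ), respectively. Lemma 5 and (4) give $\vdash\widehat{B_\alpha g}\to\widehat f$. So f = B_αg by Lemma 4. As c was arbitrary, $B_\alpha\pi_\sigma=\pi_{[\alpha]\sigma}$. ∎

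### 3.4 End of the proof

Let μ be the minimum of t(φ) over W, attained at t₀. By (2) and (5),

$$e(\varphi)\ge\mu\quad\text{for every good }e.\tag{8}$$

States of models give good valuations, so μ ≤ ‖φ‖. Lemmas 3 and 6 then yield

$$\mu\le\|\varphi\|\le V(t_0,\varphi)\le\mu+3|\varphi|\eta.\tag{9}$$

**(a)** Here η = 0. If φ is valid, then μ = 1, and (8) and Lemma 1 give ⊢ φ.

**(b)** If r < ‖φ‖, then (9) gives μ ≥ r for large N. By (8) and Lemma 1, ⊢ λ_r(φ). For valid φ, the same argument with r = k/(k+1) gives ⊢ φ⊕φᵏ. The converse is soundness.

**(c)** By (9), the model W has the required properties.

For the algorithm we use Pratt's elimination method (see [HKT]). Start with the set X of all locally correct types. Repeatedly delete a type t such that $B^X_\alpha\pi_\sigma(t)>t([\alpha]\sigma)$ for some [α]σ ∈ Σ.

While X ⊇ W, we have $R^X_\alpha\ge R^W_\alpha$ on W², and so $B^X_\alpha\pi_\sigma\le B^W_\alpha\pi_\sigma$ on W. By Lemma 6, no member of W is ever deleted. The final set X is coherent by Lemma 2. Its minimum μ′ of t(φ) therefore satisfies

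μ′ ≤ μ ≤ ‖φ‖ ≤ μ′ + 3|φ|/N.

The star of a relation on X is the maximum of its powers 0, …, |X|−1. So the running time is polynomial in $(N+1)^{|\varphi|}$. Take N to be the least power of 2 with N ≥ 3|φ|2ᵐ. ∎

## 4. Proof of Theorem B

Valuations and tautologies now also respect Δ, and there are no special Boolean variables. For rational r ∈ [0,1] and s ∈ (0,1], put

$$\{\varphi\ge r\}=\Delta\lambda_r(\varphi),\qquad D_{a,s}\varphi=\{[a]\Delta\varphi\ge s\}.$$

Call κ_a = 1−R_a the *cost* of a transition. Then D_{a,s}φ is a two-valued formula. It is true at u iff φ is true at every v with κ_a(u,v) < s.

The axioms of ⊢_ω are the tautologies, the program axioms, the formulas [a]Δφ → Δ[a]Δφ for crisp a, and

$$\{[a]\varphi\ge r+s\}\to D_{a,s}\lambda_r(\varphi)\qquad(r,s>0,\ r+s\le1),\tag{B1}$$

$$\Bigl(\bigwedge_{j=1}^m D_{a,(m+1-j)/M}\,\lambda_{j/M}(\varphi)\Bigr)\to\{[a]\varphi\ge m/M\}\qquad(1\le m\le M).\tag{B2}$$

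The *basic rules* are the axioms (as rules without premises), modus ponens, φ/Δφ, the Archimedean rule, and

$$\frac{\{[\alpha]^k\varphi\ge r\}\quad\text{for all }k\ge0}{\{[\alpha^*]\varphi\ge r\}}.\tag{It}$$

Close this set of rules under applying a context Δχ→(·) or D_{a,s}(·) to all premises and to the conclusion. The resulting set of rules is countable. Write Γ ⊢_ω φ if φ has a well-founded derivation from Γ by these rules. Using infinitary rules inside contexts is a device of Goldblatt [Go].

**Soundness.** We check that every rule preserves truth at a state. The value of [a]φ at u is

$$\inf_v\ \min\bigl(1,\kappa_a(u,v)+V(v,\varphi)\bigr),$$

which gives (B1).

For (B2), suppose its antecedent is true at u and V(v,φ) < m/M. Choose j with (j−1)/M ≤ V(v,φ) < j/M. The j-th conjunct forces κ_a(u,v) ≥ (m+1−j)/M. Hence κ_a(u,v)+V(v,φ) ≥ m/M.

The other basic rules are immediate from the semantics and (1). Both contexts preserve soundness, by the description of D_{a,s} above.

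**Completeness.** Call a valuation u a *world* if u⁻¹(1) is closed under all the rules.

**Lemma 7.** *If Γ ⊬_ω φ, then some world satisfies Γ but not φ.*

*Proof.* Applying Δχ→(·) throughout a derivation shows that Γ,χ ⊢_ω ψ implies Γ ⊢_ω Δχ→ψ. Hence, if a set does not derive ψ, adding ¬Δψ leaves it consistent, that is, unable to derive 0.

Start with Γ∪{¬Δφ}, and run through all formulas and all rules in a single sequence.

- At a formula ψ, add ψ if the current set derives it. Otherwise add ¬Δψ.
- At a rule, add its conclusion if the current set derives all its premises. Otherwise add ¬Δγ for one underivable premise γ.

Every stage is consistent. So the union T contains exactly one of ψ and ¬Δψ for each ψ, and T is closed under the rules.

Identify ψ and χ when ψ↔χ ∈ T. The quotient is a nontrivial MV-algebra. It is totally ordered, because ¬Δ(ψ→χ)→(χ→ψ) is a tautology. By the Archimedean rule, if x⊕xᵏ = 1 for all k, then x = 1. Every such MV-chain embeds in [0,1] [CDM, §§3.5–3.6].

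We obtain a map u into [0,1] that respects → and 0 and has u⁻¹(1) = T. It respects Δ, by the rule φ/Δφ and the dichotomy above. The tautologies λ_c(c)∧λ_{1−c}(¬c) force u(c) = c. For finite n, the tautologies $\bigvee_{c\in L_n}(\lambda_c(\psi)\wedge\lambda_{1-c}(\neg\psi))$ force all values into Lₙ. So u is the required world. ∎

Take the worlds as states. Put V(u,p) = u(p) and R_a = 1−κ_a, where

$$\kappa_a(u,v)=\sup\{u([a]\Delta\psi):v(\psi)<1\}.$$

These values lie in L, and they lie in {0,1} when a is required to be crisp. We claim that

$$u([a]\Delta\varphi)=\inf\{\kappa_a(u,v):v(\varphi)<1\}.\tag{10}$$

The inequality ≤ holds by definition. For ≥, let s ≤ 1 be a rational with u([a]Δφ) < s, and put Γ = {γ : u([a]Δγ) ≥ s}.

If Γ derived φ, then applying D_{a,s} throughout the derivation would give u([a]Δφ) ≥ s. So Lemma 7 provides a world v that satisfies Γ and has v(φ) < 1. Every ψ with v(ψ) < 1 lies outside Γ, so κ_a(u,v) ≤ s. This proves (10).

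Next we claim that

$$u([a]\varphi)=y,\qquad\text{where }y=\inf_v\ \min\bigl(1,\kappa_a(u,v)+v(\varphi)\bigr).\tag{11}$$

Suppose u([a]φ) > y. Choose a world v and rationals r > v(φ) and s > κ_a(u,v) with r+s ≤ u([a]φ). By (B1), u([a]Δλ_r(φ)) ≥ s. Since v(λ_r(φ)) < 1, this gives κ_a(u,v) ≥ s, a contradiction.

Suppose u([a]φ) < y. Choose m and M with u([a]φ) < m/M and (m+1)/M ≤ y. By (B2), some conjunct of its antecedent, say the j-th, fails at u. By (10), there is v with v(φ) < j/M and κ_a(u,v) < (m+1−j)/M. Then y < (m+1)/M, a contradiction. This proves (11).

Write π_φ(u) = u(φ). By simultaneous induction on formulas and programs, we prove that V(·,φ) = π_φ, and that $B_\alpha\pi_\psi=\pi_{[\alpha]\psi}$ for all ψ.

The formula cases are immediate. The atomic program case is (11). Tests, unions and compositions follow from their axioms and (1). For a star, the argument of Lemma 2 gives

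$$\pi_{[\alpha^*]\psi}\le\inf_k B_\alpha^k\pi_\psi=\inf_k\pi_{[\alpha]^k\psi},$$

and (It) gives the reverse inequality.

So the world supplied by Lemma 7 is a state at which Γ is true and φ is not. The proof introduced no new tests and no constant other than 0, so it also covers the stated sublanguages. ∎

## 5. Proof of Theorem C

### Part (a)

By Theorem A(c), an invalid formula fails in a finite model with rational data. So validity is in Π⁰₁.

For hardness we simulate counter machines. As in [V1], integers are measured in a small variable unit. Since Δ is unavailable, we can use only strict inequalities, so we also carry an error bound through the computation.

Take a two-counter machine started with zero counters. Halting of such machines is Σ⁰₁-complete [Mi]. Number its transitions 1, …, d. Represent a finite run by the vector ν ∈ ℕᵈ that counts the uses of each transition, and call such vectors *reachable*.

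Each counter is an integer affine function of ν. So is the indicator of each control location, namely its initial value plus entries minus exits. Hence there are finite sets H₀, …, H_d of integer linear forms on ℝ^{d+1} such that, for reachable ν:

- the machine has halted iff ℓ(1,ν) ≤ 0 for all ℓ ∈ H₀;
- transition i is enabled iff ℓ(1,ν) ≤ 0 for all ℓ ∈ Hᵢ.

Let K be an integer with K ≥ 1+‖ℓ‖₁ for all these forms. For z, y ∈ [0,1]^{d+1}, indexed from 0, and for ε, ζ ≥ 0, define the following conditions.

- Guardᵢ(z,ε): ℓ(z)+Kε < z₀ for all ℓ ∈ Hᵢ.
- Start(z,ε): z₀ > 0, and z_j < ε for all j ≥ 1.
- Step(y,ζ,z,ε): for some i ≥ 1, Guardᵢ(y,4ζ) holds and |z_j − y_j − δ_{ij}y₀| < ε−8ζ for all j ≥ 0.

Call (z,ε) *certified* if ‖z − u·(1,ν)‖_∞ ≤ ε for some real u > 0 and some reachable ν.

If such a pair satisfies Guardᵢ, then u·ℓ(1,ν) < z₀−ε ≤ u for each ℓ ∈ Hᵢ. By integrality, ℓ(1,ν) ≤ 0. This gives three facts.

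1. Start(z,ε) implies that (z,ε) is certified. Take u = z₀ and ν = 0.
2. If (y,4ζ) is certified and Step(y,ζ,z,ε) holds, then (z,ε) is certified. Keep u and increase νᵢ by 1.
3. If a certified pair satisfies Guard₀, then the machine halts.

Represent a strict inequality ℓ > 0 by the formula ℓ♯, and represent "and" and "or" by ∧ and ∨. The resulting formula has positive value exactly when the condition holds.

Now regard z₀, …, z_d, ε and q as propositional variables. Put y_j = ⟨a⟩z_j and ζ = ⟨a⟩ε, and define

$$\Theta=\mathrm{Start}(z,\varepsilon)\ \vee\ \Bigl((2q<1)\wedge\zeta\wedge\mathrm{Step}(y,\zeta,z,\varepsilon)\wedge\bigwedge_j\bigl(y_j-[a]z_j<\zeta\bigr)\Bigr),$$

$$\Psi=\mathrm{Guard}_0(z,\varepsilon)\ \wedge\ \bigl(2-2\langle a^*\rangle q<[a^*]\Theta\bigr).$$

*If Ψ is positive at a state w₀ of any model, then the machine halts.*

Let δ be the value of [a\*]Θ at w₀. There is a path w₀, …, w_T, of total cost c = ∑(1−R_a(wᵢ,wᵢ₊₁)), such that

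2(c+1−q(w_T)) < δ.

Thus q(w_T) > 1/2, and Θ has value at least δ−c > c at every state of the path. In particular, Start holds at w_T.

We show by backward induction that (z,ε) is certified at every wᵢ. Where Start holds, use fact 1. Otherwise the second disjunct of Θ has value greater than c at wᵢ, so ζ > c there. The edge to v = wᵢ₊₁ costs at most c. Evaluating the modal formulas at wᵢ, we get

$$[a]z_j-c\le z_j(v)\le y_j+c,\qquad\varepsilon(v)\le\zeta+c.$$

Hence ‖y−z(v)‖_∞ ≤ 2ζ and ε(v) ≤ 2ζ. As (z(v),ε(v)) is certified, so is (y,4ζ). Fact 2 completes the induction step. Finally, fact 3 at w₀ shows that the machine halts.

*If the machine halts, then Ψ is positive at a state of a crisp model.*

Let ν₀, …, ν_T represent the prefixes of the halting run. Take states 0, …, T with edges t→t−1. Put

z(t) = (1,ν_t)/(T+1) and ε(t) = 9ᵗε₀,

where ε₀ > 0 satisfies 4K·9ᵀε₀ < 1/(T+1). Let q be 1 at state 0 and 0 elsewhere.

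Start holds at state 0. At each t ≥ 1 we have y_j = [a]z_j = z_j(t−1) and ε−8ζ = ζ > 0, so the second disjunct of Θ is positive. At state T, therefore, [a\*]Θ is positive, ⟨a\*⟩q = 1, and Guard₀ holds. So Ψ is positive there.

Thus, over either class of models, ¬Ψ is valid iff the machine does not halt. ∎

### Part (b)

By Theorem B, a formula is valid iff it belongs to every set closed under an effectively given countable family of rules. This is a Π¹₁ condition.

For hardness, we use the following result [AH]. It is Σ¹₁-hard to decide whether a nondeterministic two-counter machine, started at location 0 with zero counters, has a run that visits location 0 infinitely often.

Encode a configuration (l,c₁,c₂) by giving variables x₀, x₁, x₂ the values $2^{-l},2^{-c_1},2^{-c_2}$. Write xᵢ′ for [a]xᵢ. Increment, decrement and zero test become 2xᵢ′ = xᵢ, xᵢ′ = 2xᵢ and xᵢ = 1. So the transition relation is a Boolean combination of integer affine equations in x and x′. An equation ℓ = 0 is expressed by the two-valued formula Δ¬(ℓ♯∨(−ℓ)♯).

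Let Next be the conjunction of this transition formula with the equations [a]xᵢ = ⟨a⟩xᵢ for i = 0, 1, 2. In a crisp model, these equations say that a successor exists and that every successor carries the values x′. Put

$$\xi=\Delta(x_0\wedge x_1\wedge x_2)\ \wedge\ [a^*]\bigl(\mathrm{Next}\wedge\langle a;a^*\rangle\Delta x_0\bigr).$$

The formula ξ is two-valued. A recurring run, viewed as a model, makes it true at the first state. Conversely, suppose ξ is true at some state. Repeatedly following witnesses of the last diamond gives an infinite path, and this path encodes a recurring run. So ¬ξ is valid iff there is no recurring run. ∎

### Part (c)

It suffices to compute, from a machine as in (a), a formula χ with two properties:

- if the machine does not halt, χ is valid;
- if the machine halts, χ takes the value 0 in some crisp model.

A set as in (c) would then contain χ⊕χ exactly when the machine does not halt. That is impossible for a recursively enumerable set.

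In Teheux's language, take χ = Δ¬Ψ.

For the Δ-free language, take a fresh variable p and a fresh atomic program b, and put

$$\gamma=\langle b\rangle p\to(p\oplus\Psi),\qquad\chi=\langle(\gamma?;b)^*\rangle p\to p.$$

If the machine does not halt, then Ψ is identically 0. Hence ⟨γ?;b⟩p = γ⊙⟨b⟩p ≤ p at every state, and χ is valid by (1).

If the machine halts, then for some integer M ≥ 1 the formula Ψ has value at least 1/M at a state w of a crisp model. Take M+1 disjoint copies of this model, and let w₀, …, w_M be the copies of w. Let b consist of the edges wᵢ→wᵢ₊₁, and put V(wᵢ,p) = i/M. Then γ is true at every wᵢ, so χ has value 0 at w₀. ∎

## 6. What remains open

The calculus G_∞ uses rational constants, whereas C_∞ and ⊢_ω do not need them. I do not know a comparably simple version of G_∞ without constants. Also, Theorem C(c) excludes a single final Archimedean step when tests are unrestricted. It does not decide whether nested Archimedean steps together with (LI) could replace (It).
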